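# A one-page proof that ω-categorical strong Lie algebras are nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** d'Elbée proved that ω-categorical 4-strong Lie algebras of characteristic different from 2 are nilpotent. We give an elementary, self-contained proof that works for $k$-strong Lie rings, for every $k$ and in every characteristic. It needs only finitely many automorphism orbits on triples. The same argument shows that ω-categorical Fitting groups are nilpotent.

## 1. Introduction

Write $I(x)$ for the ideal generated by an element $x$ of a Lie ring $L$. For an ideal $I$, put $I^1=I$ and $I^{j+1}=[I^j,I]$. Following [4], call $L$ **$k$-strong** if $I(x)^k=0$ for all $x\in L$. The Lie analogue of a conjecture of Wilson [13] says that every locally nilpotent ω-categorical Lie algebra is nilpotent. In particular, it predicts this for $k$-strong ones.

### Previous results

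Cherlin [1, 2] proved that ω-categorical associative nil rings are nilpotent. d'Elbée [3] adapted Cherlin's method to 3-Engel Lie algebras of characteristic 5, and then proved the following.

> **Theorem** (d'Elbée [4, Theorem 4.12]). Every ω-categorical 4-strong Lie algebra of characteristic $p\neq2$ is nilpotent.

His proof reduces to algebras spanned by abelian ideals, extends scalars, and derives a commutation identity by computer or by a long hand calculation. It then interprets a commutative ring and applies Cherlin's theorem. It finishes with results on 3-Engel algebras and a separate theorem passing from solubility to nilpotency. The same paper treats $k=3$, and $k=5$ with $p\ne2,5$.

Recently d'Elbée and Traustason [6] proved that ω-categorical $n$-Engel Lie algebras of characteristic $p\ge n$ are nilpotent. For $p>n$ they need only finitely many orbits on quadruples. Their theorem covers $k$-strong algebras with $p\geq k$, but not the case $k=4$, $p=3$ that motivated [4]. Besides Cherlin's theorem, their proof uses a polynomial identity theorem of Vaughan-Lee and Zelmanov and the Kemer–Belov theorem on central polynomials.

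### What is new

**Theorem 1.** *Let $L$ be a Lie ring in which every element generates a nilpotent ideal. If $\operatorname{Aut}(L)$ has finitely many orbits on $L\times L\times L$, then $L$ is nilpotent.*

*In particular, every ω-categorical $k$-strong Lie algebra is nilpotent, for every $k$ and in every characteristic.*

The whole proof is in Section 2. It uses none of the machinery listed above, including Cherlin's theorem. The only result it quotes is the Ryll-Nardzewski theorem: a countable ω-categorical structure has finitely many orbits on $n$-tuples for each $n$. To my knowledge, the statement for all $k$ and all characteristics is new, as is the sufficiency of triples.

Sections 3 and 4 give consequences and are not needed for Theorem 1. They include the identities conjectured in [4] and new cases of Wilson's conjecture for groups.

The idea of coding finite configurations by sums of products goes back to Cherlin [1, 2]; see also [3]. The relevance of an exchange identity was recognised in [4]. Our exchange rule is analogous to the Razmyslov–Zubrilin lemma on doubly alternating polynomials. Its proof is the familiar factorisation of a quarter turn into three shears.

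## 2. Proof of Theorem 1

**Proposition 2.** *If $L\neq0$ is a $k$-strong Lie ring with zero centre, then $\operatorname{Aut}(L)$ has infinitely many orbits on triples.*

*Proof.* Operators act on the right. For $x\in L$, let $\bar x$ be the operator $y\mapsto[y,x]$. A *word* is a product $\bar x_1\cdots\bar x_r$ with $r\ge0$, and $x_1,\dots,x_r$ are its *letters*. Let $A$ be the ring of integer linear combinations of words.

For $u,v\in L$, let $\Gamma(u,v)$ be the directed graph on $L$ with edges
$$u\alpha\longrightarrow v\alpha\qquad(\alpha\in A).$$
For each $n\ge2$ we shall find $u,v,z$ such that the shortest closed directed walk of positive length through $z$ in $\Gamma(u,v)$ has length $n$. This length depends only on the orbit of $(u,v,z)$, so the proposition will follow.

**Step 1: an extremal element.** Call a word *$s$-fold* if some letter occurs in it at least $s$ times. Every $k$-fold word kills $L$, because after the $j$-th occurrence of a letter $x$ we are in the ideal $I(x)^j$.

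Let $d\geq 0$ be least such that there is an $m\neq0$ in $L$ with
$$mw=0\quad\text{for every $(d+1)$-fold word }w. \tag{1}$$
Fix such an $m$. Since $m$ is not central, $d\ge1$.

A *block* is a function $p(x)=w_0\,\bar x\,w_1\,\bar x\cdots\bar x\,w_d$, where $w_0,\dots,w_d$ are fixed words. Every $d$-fold word is a value of a block. So, by the minimality of $d$,
$$\text{for every $y\neq0$ there are a block $p$ and $x\in L$ with }y\,p(x)\neq0. \tag{2}$$

**Step 2: the exchange rule.** Put $\varepsilon=(-1)^d$. For all blocks $p,q$ and all $x,y\in L$,
$$m\,p(x)q(x)=0,\qquad m\,p(x)q(y)=\varepsilon\,m\,p(y)q(x). \tag{3}$$

The first equation follows from (1), since $2d\ge d+1$. For the second, put $f(x,y)=m\,p(x)q(y)$. In the expansion of $f(x\pm y,y)$, every term other than $f(x,y)$ has at least $d+1$ letters $y$. Thus $f(x\pm y,y)=f(x,y)$ by (1), and likewise $f(x,y\pm x)=f(x,y)$. Hence
$$f(x,y)=f(x+y,\,y)=f(x+y,\,-x)=f(y,\,-x)=\varepsilon f(y,x).$$

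A block multiplied on either side by fixed words is again a block. So (3) applies to any two blocks in a longer product beginning with $m$.

**Step 3: rows and columns.** Fix $n\ge2$ and take indices modulo $n$. Applying (2) $2n$ times, choose blocks $p_i,q_i$ and elements $a_i,b_i$ such that
$$m\,p_0(a_0)\,q_0(b_0)\ \underbrace{p_1(a_1)\cdots p_{n-1}(a_{n-1})}_{P_0}\ \underbrace{q_1(b_1)\cdots q_{n-1}(b_{n-1})}_{Q_0}\ \neq\ 0. \tag{4}$$
For $l\neq0$, obtain $P_l$ from $P_0$ by replacing the factor $p_l(a_l)$ with $\varepsilon p_l(a_0)$. Similarly, obtain $Q_l$ from $Q_0$ by replacing $q_l(b_l)$ with $\varepsilon q_l(b_0)$. Put
$$e_{ij}=m\,p_0(a_i)\,q_0(b_j).$$
Then, for all $i,j,l$ and all $\alpha\in A$,
$$e_{ij}P_l=\delta_{il}\,e_{0j}P_0,\qquad e_{ij}\,\alpha\,Q_l=\delta_{jl}\,e_{i0}\,\alpha\,Q_0. \tag{5}$$

Indeed, if $i\ne l$, then $a_i$ is the argument both of $p_0$ and of a block of $P_l$, so $e_{ij}P_l=0$ by (3). If $i=l\ne0$, use (3) to exchange the arguments of $p_0$ and $p_l$. If $i=l=0$, there is nothing to prove. For the second equation we may assume by linearity that $\alpha$ is a word, and the same argument applies to the blocks $q_0,\dots,q_{n-1}$.

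**Step 4: a cycle of length $n$.** Put
$$u=\sum_i e_{ii},\qquad v=\sum_i e_{i,i+1},\qquad z_j=e_{0j}P_0 .$$
The first equation of (5) gives $uP_i=z_i$ and $vP_i=z_{i+1}$. So
$$z_0\to z_1\to\dots\to z_{n-1}\to z_0$$
is a closed walk of length $n$ in $\Gamma(u,v)$.

The second equation of (5) gives $u\alpha Q_i=e_{i0}\alpha Q_0=v\alpha Q_{i+1}$. So every edge $y\to y'$ satisfies $yQ_i=y'Q_{i+1}$ for all $i$. A closed walk of length $r$ through $z_0$ therefore forces
$$z_0Q_0=z_0Q_r .$$
The left side is nonzero by (4). The right side is $e_{00}P_0Q_r$, which by (5) is zero unless $n$ divides $r$. Thus the shortest closed walk through $z_0$ has length exactly $n$. ∎

*Proof of Theorem 1.* The nilpotency class of $I(x)$ depends only on the orbit of $x$, so $L$ is $k$-strong for some $k$. We use induction on the number of orbits on $L$.

If $L\neq0$, its centre $Z$ is nonzero by Proposition 2. The quotient map $L\to L/Z$ is $\operatorname{Aut}(L)$-equivariant and sends at least two orbits to $\{0\}$. So $L/Z$ satisfies the hypotheses and has fewer orbits. By induction $L/Z$ is nilpotent, and hence so is $L$.

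For the last assertion, regard the algebra as a Lie ring. If it is countable, the Ryll-Nardzewski theorem gives the orbit hypothesis. Otherwise pass to a countable elementary subring. This subring is $k$-strong and ω-categorical, and nilpotency of a given class is a first-order property. ∎

## 3. Consequences for Lie algebras

The result in the title of [4] follows exactly as it does there.

**Corollary 3** (d'Elbée). *Every ω-categorical 4-Engel Lie algebra of characteristic 3 is nilpotent.*

*Proof.* Traustason [10] proved that 4-Engel Lie algebras of characteristic other than 2 and 5 are 4-strong. Apply Theorem 1. ∎

Step 2 also proves all three parts of [4, Conjecture 4.8], with no assumption on the field. The first two parts were verified there for $k\le5$.

**Corollary 4.** *Let $L$ be a $k$-strong Lie ring, $k\geq 2$. Interchanging two variables in a word of degree $k-1$ in each of them multiplies the resulting operator by $(-1)^{k-1}$. In particular,*
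$$\bar x^{\,k-1}\bar y^{\,k-1}=(-1)^{k-1}\,\bar y^{\,k-1}\bar x^{\,k-1}.$$

*Proof.* With $d=k-1$, every $m\in L$ satisfies (1). The calculation in Step 2 uses only (1) and the number of occurrences of each variable. It does not depend on their positions. ∎

We also recover the case $p>n$ of [6], with triples in place of quadruples.

**Corollary 5.** *An $n$-Engel Lie algebra $L$ over $\mathbb F_p$, with $p>n$ and finitely many orbits on triples, is nilpotent.*

*Proof.* We use two classical facts about $n$-Engel Lie algebras of characteristic $p>n$. A nonzero one has a nonzero abelian ideal (Kostrikin [9]), and a soluble one is nilpotent (Higgins [8]).

Suppose $L\ne0$, and let $T\neq0$ be the sum of its abelian ideals. Each element of $T$ lies in a sum of finitely many abelian ideals, and such a sum is nilpotent. Since $T$ is $\operatorname{Aut}(L)$-invariant, Theorem 1 shows that $T$ is nilpotent. By induction on the number of orbits, $L/T$ is nilpotent. So $L$ is soluble, and hence nilpotent. ∎

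## 4. The same proof for groups

A *Fitting group* is a group in which the normal closure of every element is nilpotent.

**Theorem 6.** *A Fitting group $G$ with finitely many $\operatorname{Aut}(G)$-orbits on triples is nilpotent.*

*Proof.* As before, there is a $k$ such that the normal closure of every element has class less than $k$. By the same induction, it suffices to rule out the case that $G\neq1$ has trivial centre.

In that case, let $V$ be the centre of the normal closure of a nontrivial element. It is a nontrivial abelian normal subgroup. Write it additively, as a module over $A=\mathbb ZG$ under conjugation. Put $\bar x=x-1$, so that $y\bar x=[y,x]$ for $y\in V$ and $x\in G$. Define words and blocks as before, with letters in $G$.

Words span $A$, every $k$-fold word kills $V$, and no nonzero element of $V$ is killed by all the $\bar x$. So Step 1 gives $d\geq1$ and $0\ne m\in V$ such that (1) holds, and (2) holds for $y\in V$ with $x\in G$.

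In Step 2, the first equation of (3) again follows from (1). For the second, use the identities
$$\overline{xy}=\bar x+\bar y+\bar x\bar y,\qquad \overline{x^{-1}}=-\bar x+\bar x^2+\bar x^2\,\overline{x^{-1}}.$$
By (1), the first identity shows that $f(x,y)=m\,p(x)q(y)$ is unchanged when one argument is multiplied by the other, on either side. The second shows that $f(y,x^{-1})=\varepsilon f(y,x)$. Since $x^{-1}\cdot xy=y$, we get
$$f(x,y)=f(xy,\,y)=f(xy,\,x^{-1})=f(y,\,x^{-1})=\varepsilon f(y,x).$$

Steps 3 and 4 use only (2), (3) and linearity, so they apply unchanged. The edge set $\{(u\alpha,v\alpha):\alpha\in A\}$ is the subgroup of $G\times G$ generated by the pairs $(u^g,v^g)$ with $g\in G$. This description does not mention $V$. So the length of the shortest closed walk through $z_0$ depends only on the $\operatorname{Aut}(G)$-orbit of $(u,v,z_0)$. We obtain infinitely many orbits on triples, a contradiction. ∎

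**Corollary 7.** *An ω-categorical group $G$ is nilpotent in each of the following cases:*

- *(a) $G$ is 4-Engel;*
- *(b) for some $r\ge1$, every $(r+1)$-generator subgroup of $G$ is nilpotent of class less than $2^r$;*
- *(c) $G$ has exponent 4, 5 or 7.*

Case (a) was proved for groups of odd exponent by d'Elbée [5].

*Proof.* We may assume that $G$ is countable. Recall that ω-categorical groups are locally finite, and that finite Engel groups are nilpotent by Zorn's theorem. So $G$ is locally nilpotent in all three cases.

(a) Locally nilpotent 4-Engel groups are Fitting groups (Traustason [11]). Apply Theorem 6.

(b) Suppose that $G\ne1$ has no nontrivial abelian normal subgroup. Starting from any $c_0\neq1$, we can then choose $g_1,\dots,g_r$ so that $c_i=[c_{i-1},c_{i-1}^{g_i}]\ne1$ for each $i$. But $c_r$ lies in the $2^r$-th term of the lower central series of $\langle c_0,g_1,\dots,g_r\rangle$, which is trivial. This is a contradiction.

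So if $G\neq1$, the product $T$ of its abelian normal subgroups is nontrivial. It is a characteristic subgroup and a Fitting group, so it is nilpotent by Theorem 6. Induction on the number of orbits, applied to $G/T$, shows that $G$ is soluble. Finally, soluble locally nilpotent ω-categorical groups are nilpotent (Wilson [13]).

(c) The class of a finite $r$-generator group of exponent 4, 5 or 7 is bounded by a polynomial in $r$, by [14], [7] and [12] respectively. So (b) applies for large $r$. ∎
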